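\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{On the neighborhood complex of Schrijver-type graphs of triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2025, Molnar, Pohoata, Zheng and Zhu proved that the Kneser graph of the
triangulations of a convex $n$-gon has chromatic number $n-2$. Seeking an
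analogue of Schrijver's theorem, they found an induced subgraph with
$\Theta((2.618\ldots)^n)$ vertices and the same chromatic number. That subgraph
is in general not vertex-critical.

We obtain the analogue in a sharp form. The least number of triangulations that
induce a subgraph of chromatic number $n-2$ is exactly
$n(n-3)/2+\binom{n-3}{3}$. We construct families of this size, which are
necessarily vertex-critical, and we prove that their neighborhood complexes are
homotopy equivalent to the $(n-4)$-sphere. We also show that the Kneser graph of
the $k$-angulations of an $n$-gon has chromatic number $n-k+1$. Finally, for a
prime power $r$, we determine the chromatic number of the $r$-uniform Kneser
hypergraph of triangulations to within one.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $n\geq4$. We identify $[n]=\{1,\ldots,n\}$ with the vertices of a convex
$n$-gon, listed in cyclic order, and we add vertices modulo $n$. A triangulation
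is regarded as its set of diagonals, and $\cT_n$ is the set of all
triangulations. For a family $\cF$ of sets, the Kneser graph $KG(\cF)$ has vertex
set $\cF$, and two members are adjacent when they are disjoint. A subset of $[n]$
is \emph{stable} if it has at least two elements and no two of them are
cyclically consecutive. An \emph{ear} of a triangulation $T$ is a vertex that
lies on no diagonal of $T$. The ears of $T$ form a stable set, denoted by $e(T)$.

\subsection{History and Motivation}

Lov\'asz~\cite{Lo} settled Kneser's conjecture in 1978 by attaching to a graph
$G$ its neighborhood complex $\cN(G)$. The faces of $\cN(G)$ are the sets of
vertices with a common neighbor, and he proved that $\chi(G)\geq d+3$ whenever
$\cN(G)$ is $d$-connected. In the same year, Schrijver~\cite{Sch} showed that the
stable $k$-sets induce a subgraph of the Kneser graph of all $k$-subsets of $[n]$
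with the same chromatic number. His subgraph is \emph{vertex-critical}: deleting
any vertex lowers the chromatic number. Bj\"orner and de Longueville~\cite{BL}
later proved that its neighborhood complex has the homotopy type of a sphere.
Daneshpajouh and Oszt\'enyi~\cite{DO} extended this to a large class of sets with
prescribed gaps. They replace the neighborhood complex by a poset of pairs of
disjoint subsets of $[n]$, and they recognize this poset as an iterated
suspension by moving elements in and out of the two sets.

Recently, Molnar, Pohoata, Zheng and Zhu~\cite{MPZZ} proved that
\[
\chi(KG(\cT_n))=n-2,
\]
using the realization of the associahedron as a secondary polytope. The graph
$KG(\cT_n)$ is also Hamiltonian for $n\geq5$~\cite{MPZ}. As a counterpart of
Schrijver's theorem, the authors of~\cite{MPZZ} found a family of $F_{2n-5}$
triangulations whose Kneser graph still has chromatic number $n-2$, where $F_i$
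is the $i$th Fibonacci number. They point out that these graphs are in general
not critical, and that computations suggest that substantially more vertices can
be deleted. This leaves the following problem open.

\begin{problem}\label{problem}
Find an explicit vertex-critical induced subgraph of $KG(\cT_n)$ with chromatic
number $n-2$. How few vertices can such a subgraph have?
\end{problem}

\subsection{Aims and objectives}

We solve Problem~\ref{problem} by carrying the method of~\cite{DO} over to the
sets of ears. We first attach a triangulation $T_S$ to each stable set $S$. For
$a\in S$, let $a^+$ be the next element of $S$ in cyclic order, and join $a-1$ to
each of
\[
a+1,\ a+2,\ \ldots,\ a^+-1 .
\]
These \emph{fan diagonals} triangulate the region outside the polygon spanned by
$S-1=\{a-1:a\in S\}$. If $|S|\leq3$, they already form a triangulation $T_S$. If
$|S|\geq4$, we complete $T_S$ by a fixed triangulation of the polygon $S-1$. In
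both cases $e(T_S)=S$. For a family $\cS$ of stable sets, put
$\cT(\cS)=\{T_S:S\in\cS\}$.

Two disjoint triples \emph{interlace} if their six elements alternate around the
polygon. Interlacing triples are automatically stable. We call a family of stable
sets \emph{full} if it contains every stable pair and at least one of any two
interlacing triples. Our main result is the following.

\begin{theorem}\label{main}
If $n\geq4$ and $\cS$ is a full family of stable subsets of $[n]$, then the
neighborhood complex of $KG(\cT(\cS))$ is homotopy equivalent to the
$(n-4)$-sphere.
\end{theorem}

Lov\'asz's bound then gives the first half of the next theorem. The second half
applies to arbitrary families of triangulations.

\begin{theorem}\label{chromatic}
Let $n\geq4$.
\begin{enumerate}
\item[(a)] If $\cS$ is full, then $\chi(KG(\cT(\cS)))=n-2$.
\item[(b)] If $\cF\subseteq\cT_n$ and $\chi(KG(\cF))=n-2$, then
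$\{e(T):T\in\cF\}$ is full.
\end{enumerate}
\end{theorem}

Let $\cS_n$ consist of all stable pairs, together with the stable triples that do
not contain the vertex $1$. It is full, because interlacing triples are disjoint.

\begin{corollary}\label{minimum}
For $n\geq4$, the least size of a family $\cF\subseteq\cT_n$ with
$\chi(KG(\cF))=n-2$ is
\[
\frac{n(n-3)}{2}+\binom{n-3}{3},
\]
and it is attained by $\cT(\cS_n)$. In particular, $KG(\cT(\cS_n))$ is
vertex-critical.
\end{corollary}

For $n=20$, for example, the minimum is $850$, whereas $F_{35}=9227465$.

We also extend the theorem of~\cite{MPZZ} in two directions that, to our
knowledge, are new. A \emph{$k$-angulation} is a set of non-crossing diagonals
that cuts the polygon into $k$-gons. The hypergraph $KG^r(\cF)$ has vertex set
$\cF$, and its edges are the sets of $r$ pairwise disjoint members. A coloring of
it is proper if no edge is monochromatic.

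\begin{theorem}\label{angulations}
Let $k\geq3$, $N\geq2$ and $n=(k-2)N+2$. The Kneser graph of the $k$-angulations
of the $n$-gon has chromatic number $n-k+1$.
\end{theorem}

\begin{theorem}\label{hypergraph}
If $r$ is a prime power and $n\geq2r$, then
\[
\left\lfloor\frac{n-1}{r-1}\right\rfloor-1\ \leq\ \chi(KG^r(\cT_n))\ \leq\
\left\lceil\frac{n-1}{r-1}\right\rceil-1 .
\]
\end{theorem}

\subsection{Organization of the paper}

Section~2 collects the topological tools and describes $KG(\cT(\cS))$ in terms of
ears. Section~3 contains the proof of Theorem~\ref{main}. In Section~4 we deduce
Theorem~\ref{chromatic} and Corollary~\ref{minimum}. Theorems~\ref{angulations}
and~\ref{hypergraph} are proved in Section~5.

\section{Preliminaries, tools, and presentation}

Topological statements about a finite poset refer to its order complex, and
$\simeq$ denotes homotopy equivalence. We use the following standard facts; see
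\cite{Bj} for (i)--(iii) and \cite[Corollary 4G.3]{Ha} for (iv).

\begin{theorem}\label{tools}
\begin{enumerate}
\item[(i)] Order-preserving maps $\varphi,\psi:P\to Q$ with $\varphi\leq\psi$ are
homotopic. In particular, if $\psi:P\to P$ is order-preserving and
$\psi\geq\mathrm{id}$ or $\psi\leq\mathrm{id}$, then $P\simeq\psi(P)$.
\item[(ii)] If $\varphi:P\to Q$ is order-preserving and the fiber
$\varphi^{-1}(Q_{\leq q})$ is contractible for every $q\in Q$, then $P\simeq Q$.
\item[(iii)] A simplicial complex that is the union of two contractible
subcomplexes is homotopy equivalent to the suspension of their intersection.
\item[(iv)] If a metric space has a finite open cover all of whose non-empty
intersections are contractible, then it is homotopy equivalent to the nerve of
the cover.
\end{enumerate}
\end{theorem}

For a graph $G$, let $Hom(K_2,G)$ be the poset of pairs $(\sigma,\tau)$ of
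non-empty vertex sets such that every vertex of $\sigma$ is adjacent to every
vertex of $\tau$, ordered by componentwise inclusion. It is known that
$Hom(K_2,G)\simeq\cN(G)$~\cite{BK}.

Two sets $S,S'\subseteq[n]$ \emph{cross} if they are disjoint and there are
$a,b\in S$ and $a',b'\in S'$ that occur in the cyclic order $a,a',b,b'$. The
\emph{gaps} of $S$ are the open arcs between its consecutive elements. Disjoint
non-empty sets $S,S'$ cross exactly when $S'$ is not contained in one gap of $S$.
We will often use the following observation.
\begin{quote}
$(*)$ If $S$ and $S'$ cross, they still cross after we delete points from them,
provided that at least one point is kept in each maximal cyclic interval of $S$
and of $S'$.
\end{quote}
Indeed, a point of the alternating quadruple can be moved inside its interval
without passing a point of the other set.

\begin{lemma}\label{ears}
\begin{enumerate}
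\item[(a)] If $T,T'\in\cT_n$ are disjoint, then $e(T)$ and $e(T')$ cross.
\item[(b)] If the stable sets $S$ and $S'$ cross, then $T_S$ and $T_{S'}$ are
disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two triangulations with a common ear $v$ share the diagonal $\{v-1,v+1\}$. So
$e(T)$ and $e(T')$ are disjoint. Suppose that they do not cross. Then $[n]$ splits
into two arcs $X\supseteq e(T')$ and $Y\supseteq e(T)$.

Every diagonal of $T$ has an ear of $T$ strictly on each side of it, so no
diagonal of $T$ has both ends in $X$. No vertex of $X$ is an ear of $T$. Hence
every $x\in X$ is joined by a diagonal of $T$ to some $\alpha(x)\in Y$. Likewise,
every $y\in Y$ is joined by a diagonal of $T'$ to some $\beta(y)\in X$. Order $X$
clockwise and $Y$ counterclockwise. The diagonals of a triangulation do not
cross, so $\alpha$ and $\beta$ are non-decreasing. The non-decreasing map
$\beta\circ\alpha$ of the finite chain $X$ has a fixed point $x$. Then
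$\{x,\alpha(x)\}$ lies in both $T$ and $T'$, a contradiction.

(b) Every diagonal of $T_S$ has an end in $S-1$, and every diagonal of $T_{S'}$
has an end in $S'-1$. These two sets are disjoint. A common diagonal therefore has
the form $\{a-1,b-1\}$ with $a\in S$ and $b\in S'$. It must be a fan diagonal of
$T_S$ issuing from $a-1$, and a fan diagonal of $T_{S'}$ issuing from $b-1$. The
first statement says that $b$ lies in the gap of $S$ that starts at $a$. The
second says that the open arc from $b$ to $a$ contains no point of $S'$. So all of
$S'$ lies in one gap of $S$, a contradiction.
\end{proof}

Since $e(T_S)=S$, the graph $KG(\cT(\cS))$ is isomorphic to the graph $G(\cS)$ on
$\cS$ in which two sets are adjacent when they cross. Following~\cite{DO}, we
compare its Hom poset with a poset of pairs of subsets of $[n]$. Let $P(n)$ be the
set of pairs $(U,V)$ of crossing subsets of $[n]$, ordered by componentwise
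inclusion. Taking unions defines an order-preserving map
\[
\varphi:Hom(K_2,G(\cS))\longrightarrow P(n),\qquad
(\sigma,\tau)\longmapsto\Bigl(\bigcup\sigma,\ \bigcup\tau\Bigr).
\]
In~\cite{DO}, the corresponding map has an order-preserving homotopy inverse that
sends a pair of sets to the families of their stable subsets. That construction is
not available here, because subsets of crossing sets need not cross. We will
instead study the fibers of $\varphi$.

\section{The proof of the main theorem}

\subsection{The poset $P(n)$}

The following lemma is familiar from the alternating oriented matroid, which was
applied to Kneser graphs in~\cite{Zi}. We give a proof by the suspension argument
of~\cite{DO}.

\begin{lemma}\label{sphere}
For $n\geq4$, we have $P(n)\simeq\mathbb{S}^{n-4}$.
\end{lemma}

\begin{proof}
The poset $P(4)$ consists of two incomparable elements. Let $n\geq5$, and put
\[
P_1=\{(U,V)\in P(n):n\notin V\},\qquad P_2=\{(U,V)\in P(n):n\notin U\}.
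\]
Every chain of $P(n)$ lies in $P_1$ or in $P_2$, and $P_1\cap P_2=P(n-1)$. The
posets $P_1$ and $P_2$ are isomorphic. By induction and Theorem~\ref{tools}(iii),
it suffices to show that $P_1$ is contractible.

Apply the following seven maps, each to the image of the previous one:
\begin{itemize}
\item add $n$ to $U$;
\item delete $n-1$ from $U$, and then add $n-1$ to $V$;
\item delete $n-2$ from $V$, and then add $n-2$ to $U$;
\item delete $n-3$ from $U$, and then add $n-3$ to $V$.
\end{itemize}
A point $p$ is deleted only from a set that contains $p+1$, so the pair still
crosses by $(*)$. A point is added to one set only when it is absent from the
other. Each map is thus an order-preserving self-map of its domain that is
comparable with the identity. By Theorem~\ref{tools}(i), $P_1$ is homotopy
equivalent to the final image. This image has the least element
$(\{n-2,n\},\{n-3,n-1\})$, so it is contractible.
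\end{proof}

\subsection{The fibers of $\varphi$}

Fix a full family $\cS$ and a pair $(U,V)\in P(n)$. Going around the polygon,
$U\cup V$ splits into non-empty blocks
\[
U_0,\ V_0,\ U_1,\ V_1,\ \ldots,\ U_{m-1},\ V_{m-1},
\]
with $U_i\subseteq U$, $V_i\subseteq V$ and $m\geq2$. We index the blocks by all
integers, modulo $m$. Let $\cA$ be the set of members of $\cS$ that lie in $U$ and
meet at least two blocks. Define $\cB$ in the same way for $V$. A subset of a
single block crosses no set on the other side. So the fiber of $\varphi$ at
$(U,V)$ is
\[
C=\{(\sigma,\tau)\in Hom(K_2,G(\cS)):\sigma\subseteq\cA,\ \tau\subseteq\cB\}.
\]

We translate crossing into an inequality between functions. Let $\Pi$ be the set
of non-decreasing functions $x:\Z\to\R$ such that
\[
x(i+m)=x(i)+m\qquad\text{and}\qquad i+1\leq x(i)\leq i+m-1\qquad(i\in\Z).
\]
It is a compact convex subset of $\R^m$, and it is closed under pointwise maxima.
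Inequalities between functions, including strict ones, are required to hold at
every integer.

Write $\langle i_1,\ldots,i_s\rangle=\{i_1,\ldots,i_s\}+m\Z$. For sets $I,J$ of
this form, each with at least two residue classes, define $f_I,h_J\in\Pi$ by
\[
f_I(i)=\min\{i'\in I:i'>i\},\qquad h_J(i)=\max\{j\in J:j<i+m\}.
\]
If $i<i'$ are consecutive in $I$, then $f_I=i'$ on $[i,i'-1]$. If $j<j'$ are
consecutive in $J$, then $h_J=j+m$ on $[j+1,j']$. Hence, for every non-decreasing
$g:\Z\to\R$,
\begin{align}
f_I\leq g&\iff g(i)\geq i'\ \text{ for all consecutive $i<i'$ in $I$},\label{A}\\
g\leq h_J&\iff g(j')\leq j+m\ \text{ for all consecutive $j<j'$ in $J$}.\label{B}
\end{align}

For $S\in\cA$ and $S'\in\cB$, put $I(S)=\{i:S\cap U_i\neq\emptyset\}$ and
$J(S')=\{j:S'\cap V_j\neq\emptyset\}$. We abbreviate $f_S=f_{I(S)}$ and
$h_{S'}=h_{J(S')}$. Each gap of $S$ that meets $V$ meets it in
$V_i\cup\cdots\cup V_{i'-1}$, for some consecutive $i<i'$ in $I(S)$. The set $S'$
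is not contained in this gap exactly when $J(S')$ meets $[i',i+m-1]$, that is,
when $h_{S'}(i)\geq i'$. By \eqref{A},
\begin{equation}\label{C}
S\text{ and }S'\text{ cross}\iff f_S\leq h_{S'}.
\end{equation}

The next lemma is the only place in this section where fullness is needed, apart
from the fact that $\cA$ and $\cB$ are non-empty.

\begin{lemma}\label{dichotomy}
For every $x\in\Pi$, we have $f_S\leq x$ for some $S\in\cA$, or $x\leq h_{S'}$ for
some $S'\in\cB$.
\end{lemma}

\begin{proof}
Two points from different blocks of $U$ form a stable pair, since $V$ separates
them on both sides. So every set with exactly two residue classes equals $I(S)$
for some $S\in\cA$. In the same way, it equals $J(S')$ for some $S'\in\cB$.

Put $f=\lfloor x\rfloor\in\Pi$ and $g=f+1$, so that $f\leq x\leq g$. Suppose that
the lemma fails for $x$. Then $f_I\not\leq f$ for $I=\langle i,f(i)\rangle$, and
\eqref{A} gives
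\begin{equation}\label{D}
f(f(i))\leq i+m-1\qquad\text{for all }i.
\end{equation}
In particular, $i<g(i)\leq f(f(i))<i+m$. So $J=\langle i,g(i)\rangle$ has two
residue classes, and $g\not\leq h_J$. By \eqref{B} we get $g(g(i))>i+m$, that is,
\begin{equation}\label{E}
f(f(i)+1)\geq i+m\qquad\text{for all }i.
\end{equation}

As $f$ is not constant, there is an integer $j$ with $f(j-1)<f(j)$. Put $a=f(j)$.
Then $j<a<a+1\leq j+m-1$. Consider
\[
I=\langle j,\ a,\ a+1\rangle,\qquad J=\langle j,\ a,\ j+m-1\rangle .
\]
We have $f(j)=a$ and $f(a)\geq a+1$, and \eqref{E} gives $f(a+1)\geq j+m$. Thus
$f_I\leq f$ by \eqref{A}. Next,
\[
g(a)\leq j+m,\qquad g(j+m-1)\leq a+m,\qquad g(j+m)\leq(j+m-1)+m .
\]
These follow from \eqref{D}, from the choice of $j$, and from $a+1\leq j+m-1$,
respectively. Thus $g\leq h_J$ by \eqref{B}.

The six blocks
\[
U_j,\ V_j,\ U_a,\ V_a,\ U_{a+1},\ V_{j+m-1}
\]
are distinct and occur in this cyclic order. Choosing one point in each gives two
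interlacing triples, and one of them belongs to $\cS$. Hence $I=I(S)$ for some
$S\in\cA$, or $J=J(S')$ for some $S'\in\cB$. Both cases contradict our assumption.
\end{proof}

\begin{lemma}\label{fiber}
The poset $C$ is contractible.
\end{lemma}

\begin{proof}
Let $K$ be the simplicial complex of those subsets of $\cA$ that have a common
neighbor in $\cB$. The projection $(\sigma,\tau)\mapsto\sigma$ maps $C$ to the
poset of non-empty faces of $K$. Let $\sigma_0$ be such a face, and let $\tau_0$
be the set of its common neighbors in $\cB$. On the fiber at $\sigma_0$ we have
\[
(\sigma,\tau)\leq(\sigma,\tau\cup\tau_0)\geq(\sigma,\tau_0)\leq(\sigma_0,\tau_0).
\]
So this fiber is contractible, and $C\simeq K$ by Theorem~\ref{tools}(i),(ii).

Define two open subsets of $\Pi$ by
\begin{align*}
E&=\{x\in\Pi:x>f_S-\tfrac12\text{ for some }S\in\cA\},\\
D&=\{x\in\Pi:x<h_{S'}+\tfrac12\text{ for some }S'\in\cB\}.
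\end{align*}
The intersection $E\cap D$ is covered by the open sets
$W_S=\{x\in D:x>f_S-\frac12\}$, where $S\in\cA$. Let
$\emptyset\neq\sigma\subseteq\cA$ and $f=\max_{S\in\sigma}f_S$. Then
$\bigcap_{S\in\sigma}W_S$ is the union, over $S'\in\cB$, of the convex sets
\[
\{x\in\Pi:f-\tfrac12<x<h_{S'}+\tfrac12\}.
\]
Since $f$ and $h_{S'}$ take integer values, such a set is non-empty exactly when
$f\leq h_{S'}$, and in that case it contains $f$. By \eqref{C}, the intersection
is non-empty exactly when $\sigma\in K$, and it is then star-shaped. Therefore
$K\simeq E\cap D$ by Theorem~\ref{tools}(iv).

It remains to contract $E\cap D$. For $x\in\Pi$ and $t\in\R$, define $x^t\in\Pi$
by
\[
x^t(i)=\max\{i+1,\ \min\{x(i)+t,\ i+m-1\}\}.
\]
This is continuous in $(x,t)$ and non-decreasing in $t$, and $x^0=x$. For fixed
$x$, the set $\{t:x^t\in E\}$ is open and closed upwards, and it contains all
large $t$. The set $\{t:x^t\in D\}$ is open and closed downwards, and it contains
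all sufficiently negative $t$. By Lemma~\ref{dichotomy} the two sets cover $\R$,
so they intersect. Hence
\[
L(x)=\{t:x^t\in E\cap D\}
\]
is a non-empty interval. For fixed $t$, the condition $t\in L(x)$ is open in $x$.
A partition of unity thus gives a continuous function $\theta:\Pi\to\R$ with
$\theta(x)\in L(x)$ for all $x$.

If $x\in E\cap D$, then $L(x)$ contains both $0$ and $\theta(x)$. So
$x\mapsto x^{s\theta(x)}$, for $0\leq s\leq1$, is a homotopy inside $E\cap D$. It
joins the identity to a map that factors through the convex set $\Pi$. Therefore
$E\cap D$ is contractible.
\end{proof}

By Lemma~\ref{fiber} and Theorem~\ref{tools}(ii), $\varphi$ is a homotopy
equivalence. Together with Lemma~\ref{sphere}, this gives
\[
\cN\bigl(KG(\cT(\cS))\bigr)\simeq Hom(K_2,G(\cS))\simeq P(n)\simeq\mathbb{S}^{n-4},
\]
which proves Theorem~\ref{main}.

\section{The chromatic number of $KG(\cF)$}

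\begin{proof}[Proof of Theorem~\ref{chromatic}]
(a) The sphere $\mathbb{S}^{n-4}$ is $(n-5)$-connected, so Lov\'asz's bound gives
$\chi\geq n-2$. For the reverse inequality, we recall the coloring
from~\cite{MPZZ}. A stable set is not contained in $\{n-1,n\}$, so every
triangulation can be colored by one of its ears in $[n-2]$.

(b) Suppose that $\{e(T):T\in\cF\}$ is not full. We choose a set $Y\subseteq[n]$
below. Every $T\in\cF$ with an ear outside $Y$ is colored by such an ear, which
uses at most $n-|Y|$ colors. It suffices to color
\[
\cF_Y=\{T\in\cF:e(T)\subseteq Y\}
\]
properly with $|Y|-3$ further colors, for then $\chi(KG(\cF))\leq n-3$.

First, suppose that a stable pair $\{a,b\}$ is missing. Choose a pair $\{c,d\}$
that crosses it, and let $Y=\{a,b,c,d\}$. The only crossing subsets of $Y$ are
$\{a,b\}$ and $\{c,d\}$. By Lemma~\ref{ears}(a), no two members of $\cF_Y$ are
disjoint, so one color suffices.

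Next, suppose that two interlacing triples are both missing. Let $Y$ be their
union, and identify $Y$ with $\Z/6\Z$ by its cyclic order. The only subsets of $Y$
with three maximal cyclic intervals are the two missing triples. If $e(T)$ is one
interval of $Y$, or all of $Y$, then it crosses no subset of $Y$, and $T$ is
isolated in $KG(\cF_Y)$. For every other $T\in\cF_Y$, choose one point in each of
the two intervals of $e(T)$, and call the resulting pair $p(T)$.

If $T$ and $T'$ are disjoint, then $p(T)$ and $p(T')$ cross, by
Lemma~\ref{ears}(a) and by $(*)$ applied in $Y$. The sums of two crossing pairs in
$\Z/6\Z$ differ by $2$, $3$ or $4$. So we obtain a proper $3$-coloring by
recording whether the sum of $p(T)$ lies in $\{0,1\}$, $\{2,3\}$ or $\{4,5\}$.
\end{proof}

To count the members of a full family, we need a bound due to Oppermann and
Thomas~\cite{OT}. We include a short proof of the case that we use.

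\begin{lemma}\label{count}
Let $\cM$ be a family of stable triples of $[n]$, no two of which interlace. Then
$|\cM|\leq\binom{n-4}{2}$.
\end{lemma}

\begin{proof}
There are no stable triples for $n\leq5$, so let $n\geq6$. Replace $n$ by $1$ in
every member of $\cM$, and let $\cM'$ be the set of resulting triples that are
stable in $[n-1]$. No two of them interlace, so $|\cM'|\leq\binom{n-5}{2}$ by
induction.

Let $\mathcal{L}$ be the set of pairs $\{b,c\}\neq\{2,n-1\}$ with
$2\leq b<c\leq n-1$ such that
\[
\bigl(\{b,c,n\}\in\cM\ \text{ or }\ c=n-1\bigr)\quad\text{and}\quad
\bigl(\{1,b,c\}\in\cM\ \text{ or }\ b=2\bigr).
\]
A triple loses its stability in the replacement exactly when it has the form
$\{2,c,n\}$ or $\{1,b,n-1\}$. Two triples merge exactly when they are $\{b,c,n\}$
and $\{1,b,c\}$. Hence $|\cM|=|\cM'|+|\mathcal{L}|$.

The members of $\mathcal{L}$ are diagonals of the polygon with vertices
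$2,\ldots,n-1$. Suppose that $\{b,c\},\{b',c'\}\in\mathcal{L}$ and $b<b'<c<c'$.
Then $c\neq n-1$ and $b'\neq2$, so $\cM$ contains the interlacing triples
$\{b,c,n\}$ and $\{1,b',c'\}$, which is impossible. Thus $\mathcal{L}$ consists of
non-crossing diagonals of an $(n-2)$-gon, and
$|\cM|\leq\binom{n-5}{2}+(n-5)=\binom{n-4}{2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{minimum}]
There are $n(n-3)/2$ stable pairs. Among the stable triples, $\binom{n-4}{2}$
contain the vertex $1$ and $\binom{n-3}{3}$ do not. So $\cT(\cS_n)$ has the stated
size, and its Kneser graph has chromatic number $n-2$ by
Theorem~\ref{chromatic}(a).

Conversely, let $\chi(KG(\cF))=n-2$. By Theorem~\ref{chromatic}(b), every stable
pair is the ear set of a member of $\cF$, and no two of the stable triples that
fail to be ear sets interlace. By Lemma~\ref{count}, at least $\binom{n-3}{3}$
stable triples are ear sets. This proves the lower bound on $|\cF|$. Every proper
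subfamily of $\cT(\cS_n)$ is smaller than this bound, which gives criticality.
\end{proof}

Theorem~\ref{chromatic} in fact describes every vertex-critical graph of the form
$KG(\cT(\cS))$ with chromatic number $n-2$. The family $\cS$ must consist of all
stable pairs and of all stable triples outside an inclusion-maximal family $\cM$
with no two interlacing members. Every such $\cM$ gives a critical graph.

\section{The chromatic number for $k$-angulations and hypergraphs}

\subsection{The case of $k$-angulations}

We again build a sphere by induction on the number of vertices. This time we
produce linear forms and finish as in B\'ar\'any's proof of Kneser's
conjecture~\cite{Ba}; the same final step is used in~\cite{MPZZ}. Put $m=k-2$. By
a diagonal we now mean one that occurs in some $k$-angulation. Its ends are at
cyclic distance at least $m+1$.

\begin{lemma}\label{forms}
Let $N\geq1$. There are linear forms $\ell_d$ on $\R^{m(N-1)}$, one for each
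diagonal $d$ of the $(mN+2)$-gon, with the following property: for every $y\neq0$
there is a $k$-angulation $T$ such that $\ell_d(y)>0$ for all $d\in T$.
\end{lemma}

\begin{proof}
The case $N=1$ is vacuous. Assume the lemma for $n=mN+2$, with the vertices
labeled $0,\ldots,n-1$. Put $\ell_d=0$ if $d$ is not a diagonal. By scaling and
compactness, we may assume that $|\ell_d(y)|\leq|y|$ for all $d$, and that there
is a constant $0<c\leq1$ such that every $y\neq0$ has a $k$-angulation $T_y$ with
$\ell_d(y)\geq c|y|$ for all $d\in T_y$. Fix $0<\varepsilon<c/m$.

Label the new polygon $0,\ldots,n+m-1$. Map it to the old one by $\pi(p)=p$ for
$p\leq m$ and $\pi(p)=p-m$ for $p>m$. For $0\leq i\leq m$, let $d_i=\{i,i+m+1\}$.
Then $\pi(d_i)$ is a side of the old polygon. For an old $k$-angulation $T$, let
$T^{(i)}$ be the new one obtained by adding $m$ to all labels greater than $i$
and inserting $d_i$. The map $\pi$ sends $T^{(i)}\setminus\{d_i\}$ to $T$.

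The new forms are defined on pairs $(y,z)$, where $z=(z_0,\ldots,z_m)$ has
coordinate sum $0$. This adds $m$ to the dimension. Put
\[
\ell'_{d_i}(y,z)=\ell_{\{0,m+1\}}(y)+z_i .
\]
Any other diagonal $d$ has at most one end $p$ in $\{0,\ldots,m\}$, and we put
\[
\ell'_d(y,z)=\ell_{\pi(d)}(y)+\varepsilon^{m+1-p}z_p,
\]
omitting the last term if there is no such end. Let $(y,z)\neq0$, and choose $i$
with $z_i$ largest. Then $z_i\geq0$, and $z_p\geq-mz_i$ for every $p$.

\emph{Case 1: $z_i\leq|y|$.} Here $y\neq0$, and every term involving
$\varepsilon$ is at least $-\varepsilon m|y|>-c|y|$. So $\ell'_d(y,z)>0$ whenever
$\pi(d)\in T_y$. Suppose that $T_y$ has a diagonal $\{j,a\}$ with $1\leq j\leq m$.
Cut the polygon along it, and insert a new cell by replacing $j$ with the path
$j,j+1,\ldots,j+m$, both of whose ends are joined to the copy of $a$. All
diagonals of this $k$-angulation are mapped into $T_y$ by $\pi$, so it has the
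required property. If there is no such diagonal, then $0,1,\ldots,m+1$ is a cell
of $T_y$. Hence $\{0,m+1\}\in T_y$ and $\ell'_{d_i}(y,z)>0$, so $T_y^{(i)}$ works.

\emph{Case 2: $z_i>|y|$.} Here $\ell'_{d_i}(y,z)>0$. If
$\varepsilon^{m+1-i}z_i>|y|$, then all diagonals at the vertex $i$ are positive,
and they form a $k$-angulation. Otherwise $y\neq0$, and we take $T_y^{(i)}$. The
ends of its diagonals that lie in $\{0,\ldots,m\}$ are at most $i$. The term
contributed by $i$ is positive, and for $p<i$ we have
\[
\varepsilon^{m+1-p}z_p\geq-\varepsilon m\,\varepsilon^{m+1-i}z_i
\geq-\varepsilon m|y|>-c|y|.
\]
So all diagonals of $T_y^{(i)}$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{angulations}]
Every $k$-angulation has two cells of the form $a,a+1,\ldots,a+m+1$, and their
initial vertices are at cyclic distance at least $m+1$. Hence one of these initial
vertices lies outside a fixed arc of $m+1$ vertices. Coloring by that vertex is
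proper and uses $n-m-1=n-k+1$ colors.

Conversely, take a proper coloring. For each color, consider the set of unit
vectors $y\in\R^{m(N-1)}$ at which all diagonals of some $k$-angulation of that
color are positive. These sets are open, and they cover the sphere by
Lemma~\ref{forms}. None of them contains two antipodal points, since a
$k$-angulation that is positive at $y$ is disjoint from one that is positive at
$-y$. By the Lyusternik--Schnirelmann theorem, an open cover of
$\mathbb{S}^{q-1}$ by such sets has at least $q+1$ members. So at least
$m(N-1)+1=n-k+1$ colors are used.
\end{proof}

\subsection{The case of hypergraphs}

Let $\Gamma$ be an elementary abelian group of prime power order $r$, and let $W$
be the quotient of $\R^\Gamma$ by the constant functions. We use the theorem of
\"Ozaydin and Volovikov~\cite{Oz,Vo} in the following form: if $q(r-1)\leq n-1$,
then every continuous $\Gamma$-equivariant map from the $n$-fold join
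$\Gamma^{*n}$ to $W^q$ has a zero. Combining order constraints with color
constraints in one test map is an idea from Frick's work on stable Kneser
hypergraphs~\cite{Fr}.

\begin{proof}[Proof of Theorem~\ref{hypergraph}]
For the upper bound we adapt the usual coloring of Kneser
hypergraphs~\cite{AFL}. Split $n-2r+1$ of the vertices into as few blocks of size
at most $r-1$ as possible. Color a triangulation by a block that contains one of
its ears, and use one more color if there is no such block. Disjoint
triangulations have disjoint ear sets, each of size at least two, so the coloring
is proper. It uses $\lceil(n-1)/(r-1)\rceil-1$ colors.

For the lower bound, let $t\geq1$ satisfy $(t+2)(r-1)\leq n-1$, and color $\cT_n$
with $1,\ldots,t$. We find a monochromatic edge. For $a\leq b\leq c$ in $[n]$,
keep the first point of each maximal cyclic interval of $\{a,b,c\}$, and call the
resulting set $S(a,b,c)$. If it has at least two points, give $(a,b,c)$ the color
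of $T_{S(a,b,c)}$. Otherwise give it color $t$.

A point of $\Gamma^{*n}$ consists of weights $\lambda_1,\ldots,\lambda_n\geq0$
with sum $1$, and of a label in $\Gamma$ for each $j$ with $\lambda_j>0$. Divide
$[0,1]$ into consecutive intervals of lengths $\lambda_1,\ldots,\lambda_n$. For
$\gamma\in\Gamma$ and $s\in\{1,2,3\}$, let $\mu_s(j,\gamma)$ be the length of the
part of the $j$th interval that lies in the $s$th third of $[0,1]$ if $j$ has
label $\gamma$, and let it be $0$ otherwise. Consider the following $t+2$
functions of $\gamma$:
\[
\sum_j\mu_s(j,\gamma)\quad(s=1,2,3),\qquad
\sum_{(a,b,c)\text{ of color }u}\mu_1(a,\gamma)\,\mu_2(b,\gamma)\,\mu_3(c,\gamma)
\quad(1\leq u<t).
\]
They define a continuous equivariant map $\Gamma^{*n}\to W^{t+2}$. At a zero of
this map, none of them depends on $\gamma$.

The first three functions then show that every label occurs with positive length
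in every third. So every $\gamma$ has a triple $(a,b,c)$ for which the product
above is positive. If some label has such a triple of a color $u<t$, then every
label has one. Otherwise all such triples have color $t$. In both cases we can
choose one such triple for each label, all of the same color.

Let $(a,b,c)$ and $(a',b',c')$ be the triples of two different labels. They are
disjoint, and we may assume that $b<b'$. Then $a'<b<b'<c$, so they cross. By
$(*)$, the sets $S(a,b,c)$ and $S(a',b',c')$ cross as well, and in particular they
are stable. By Lemma~\ref{ears}(b), the $r$ corresponding triangulations form a
monochromatic edge. Taking $t=\lfloor(n-1)/(r-1)\rfloor-2$ proves the lower bound,
which is trivial if this number is less than $1$.
\end{proof}

The two bounds in Theorem~\ref{hypergraph} agree when $r-1$ divides $n-1$. We have
not closed the gap in the other cases, and we have no analogue of
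Corollary~\ref{minimum} for $k\geq4$. This suggests the following question.

\begin{question}
What is $\chi(KG^r(\cT_n))$ for arbitrary $r$ and $n\geq2r$? For $k\geq4$, what is
the least number of $k$-angulations of the $n$-gon whose Kneser graph has
chromatic number $n-k+1$?
\end{question}

\end{document}
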